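\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\g{\mathsf{g}}
\def\ng{\widetilde{\mathsf{g}}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\C{\mathcal{C}}
\def\O{\mathcal{O}}
\def\one{\mathbf{1}}

\title{The genus of the Cartesian product of many triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The genus of the group $\Z_3^n$, or equivalently of the Cartesian product of $n$ triangles, has been known only for $n\le3$. We determine it for every sufficiently large $n$. It equals
$1+\lceil((5n-12)3^{n-1}+n)/8\rceil$, and the non-orientable genus equals $2+\lceil((5n-12)3^{n-1}+n)/4\rceil$. The summand $n$ is not predicted by Euler's formula; it comes from a parity obstruction. As a consequence, we obtain the genus of every finite abelian group $A$ up to an error $O(|A|)$, which is an asymptotic formula as the rank tends to infinity. The embeddings are built from near-perfect hypergraph matchings, which are then completed exactly and adjusted so that every vertex has a single rotation.
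\end{abstract}

\maketitle

\section{The genus of abelian groups --- Overview}

\subsection{The genus problem for $\Z_3^n$}

We write $\g(G)$ and $\ng(G)$ for the orientable and the non-orientable genus of a graph $G$. Following White \cite{Wh72}, the \emph{genus} $\g(A)$ of a finite group $A$ is the least genus of a connected Cayley graph of $A$. See \cite{GT,MT} for background.

For many abelian groups, a suitable Cayley graph quadrangulates a surface, and this determines the genus. Early examples are the hypercubes \cite{BH} and the products of even cycles \cite{Wh70}. In 1980, Jungerman and White \cite{JW} treated most abelian groups whose invariant factors all exceed $3$. Factors $\Z_3$ behave differently. They create triangles, and an optimal embedding has to combine triangular and quadrangular faces.

The basic case is $\Z_3^n$. Every generating set of this group contains a basis, so its genus is that of the Cartesian product $K_3^n$ of $n$ triangles. The graph $K_3^2$ is toroidal. The value $\g(K_3^3)=7$ required two papers: the embedding is due to Mohar, Pisanski, \v Skoviera, and White \cite{MPSW}, and the lower bound to Brin and Squier \cite{BS}. Kotrb\v c\'ik and Pisanski \cite{KP} studied the general problem and gave a recursive construction. With the help of a computer they proved $30\le\g(K_3^4)\le37$ and $133\le\g(K_3^5)\le190$. Euler's formula gives
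\[
\g(K_3^n)\ge 1+\tfrac18(5n-12)3^{n-1}.
\]
To our knowledge, no exact value has been found for any $n\ge4$, and it was not known whether this bound is asymptotically correct.

\subsection{Our results}

We solve the problem for all large $n$, for both kinds of surfaces.

\begin{theorem}\label{thm:main}
There is a constant $n_0$ such that for every $n\ge n_0$,
\[
\g(K_3^n)=1+\left\lceil\frac{(5n-12)3^{n-1}+n}{8}\right\rceil
\quad\text{and}\quad
\ng(K_3^n)=2+\left\lceil\frac{(5n-12)3^{n-1}+n}{4}\right\rceil .
\]
The right-hand sides are lower bounds for every $n\ge2$.
\end{theorem}

In particular, $\g(K_3^5)\ge134$. Some restriction on $n$ is necessary, since the first formula fails for $n=3$ and $n=4$. Our $n_0$ is very large, and we do not estimate it.

Together with the classical results, the theorem gives the leading term of the genus of every abelian group.

\begin{corollary}\label{cor:abelian}
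Let $A$ be a finite abelian group with $a$ invariant factors equal to $2$, $t$ equal to $3$, and $b$ larger than $3$. Then, with an absolute implied constant,
\[
\g(A)=\Bigl(\frac a8+\frac{5t}{24}+\frac b4+O(1)\Bigr)|A|.
\]
\end{corollary}

\subsection{Overview of the construction}

Almost every edge has to lie on one triangular and one quadrangular face. The $O(n)$ exceptions must satisfy a system of congruences, which we solve in Section~\ref{sec:parity}. For odd $n$ the solution comes from a doubly even binary code.

Most quadrangles are supplied by near-perfect matchings in a hypergraph of directed $4$-cycles. This method of constructing faces is due to Archdeacon and Grable \cite{AG} and R\"odl and Thomas \cite{RT}, and was extended to quasirandom graphs by Jing and Mohar \cite{JM}. It leaves a small proportion of the edges uncovered, and it leaves many partial rotations at each vertex. An exact result has to remove both errors.

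To handle the uncovered edges, we place mirror images of the same matching in parallel subgraphs, as in the constructions of White \cite{Wh70}. We can then write the uncovered part as a signed sum of $4$-cycles that is nowhere concentrated. The signs are removed by exchanges with a random template. This step follows the splitting and elimination scheme of Keevash \cite{Ke14,Ke24}.

To handle the rotations, we include in the template many copies of a bounded configuration, called a board. Its quadrangles can be rearranged to permute the partial rotations at its vertices in any way, subject to one parity condition. Boards are constructed in Section~\ref{sec:boards} and the template in Section~\ref{sec:template}. The remaining edges are covered in Section~\ref{sec:cover}, and the rotations are joined in Section~\ref{sec:final}.

\section{Preliminaries}

\subsection{Face systems}

Let $X=K_3^n$, with vertex set $\Z_3^n$. The \emph{direction} of an edge is the coordinate in which its ends differ. A \emph{flat} is a coset of the subgroup spanned by a set of coordinates. Flats of dimensions $1$ and $2$ are \emph{lines} and \emph{planes}. The triangles of $X$ are exactly its lines. Every edge gives two opposite \emph{arcs}, and a \emph{square} is a directed $4$-cycle.

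A \emph{face system} is a partition of all arcs into closed walks, called faces. In our face systems, each line is either \emph{oriented} or \emph{bare}. On an oriented line, one directed triangle is a face, and the three opposite arcs are \emph{available} for other faces. We orient the line along its available arcs. On a bare line all six arcs are available.

The \emph{stations} at a vertex $x$ are the oriented lines through $x$ and the edges at $x$ of bare lines. Each station has one available arc entering $x$ and one leaving $x$. A non-triangular face that enters $x$ along station $i$ and leaves along station $j$ gives an \emph{arrow} $i\to j$ at $x$.

\begin{lemma}\label{lem:rotation}
Consider a face system with $F$ faces. If the arrows form a single cycle at every vertex, then its faces are those of an orientable embedding. If there are two cycles at one vertex and a single cycle elsewhere, then $X$ has an orientable $2$-cell embedding with at least $F-1$ faces.
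\end{lemma}

\begin{proof}
The faces define a permutation of the edges at each vertex, whose cycles correspond to the cycles of arrows. In the first case these permutations form a rotation system \cite{MT}. In the second case one transposition makes them a rotation system, and this changes the number of faces by one.
\end{proof}

\subsection{Squares and cubes}

Take a copy of the hypercube $Q_4$ in $X$, spanned by four directions. Orient the edges of two directions from the first colour class to the second, and the edges of the other two directions from the second to the first. We call the result a \emph{cube}. There are two ways of pairing directions of opposite kinds. Each decomposes the cube into eight squares, and we call these decompositions its two \emph{states}. At each of the $16$ vertices, changing the state exchanges the heads of two arrows. Any square extends to a cube along any two further directions, with either assignment of kinds to them.

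We identify multisets of arcs with integer vectors indexed by arcs. We write $h\equiv h'$ if $h-h'$ is an integer combination of squares. A \emph{certificate} for $h$ is a list of squares with signs $\pm1$ whose sum is $h$. A \emph{digon} is the sum of the two arcs of an edge, and a \emph{couple} is the sum of two opposite digons of a $4$-cycle.

\begin{lemma}\label{lem:digons}
Each of the following vectors has a certificate of bounded size in a flat of dimension $3$:
\begin{enumerate}
\item[(a)] the sum of the two couples of a $4$-cycle;
\item[(b)] the sum of the four parallel digons of a copy of $Q_3$;
\item[(c)] twice a couple, and four times a digon;
\item[(d)] the sum of the $18$ digons of a plane;
\item[(e)] twice the sum of the three digons of a line.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add a square to its reverse. The six coherently oriented faces of $Q_3$ sum to its twelve digons. Subtracting (a) for two opposite faces gives (b). The three translates $p_0,p_1,p_2$ of a couple along a third direction satisfy $p_i+p_j\equiv0$ for $i\ne j$, so $2p_0\equiv0$. The same argument, applied to three parallel doubled digons of a plane, completes (c). For (d), orient the nine $4$-cycles of the torus $K_3^2$ coherently.

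For (e), let $\Delta_j$ be the sum of the digons of the $j$th coordinate axis, and let $d_j$ be the one among them that avoids the origin. In the coordinate plane with directions $j,k$, the other six digons of direction $j$ sum to a vector congruent to $2d_k$, by (a) and (c). Thus (d) says that $\delta_j+\delta_k\equiv0$, where $\delta_j=\Delta_j+2d_j$. Using three directions we get $2\delta_j\equiv0$, and hence $2\Delta_j\equiv0$.
\end{proof}

\subsection{Matchings in hypergraphs and the Local Lemma}

We use Pippenger's theorem; see \cite{PS} and \cite[Section 4.7]{AS}.

\begin{theorem}\label{thm:pippenger}
For all $K\ge1$ and $\eta>0$ there are $\delta>0$ and $D_0$ such that the following holds for $D\ge D_0$. Suppose that a $4$-uniform hypergraph has maximum degree at most $KD$ and codegrees at most $\delta D$, and that all but a $\delta$ proportion of its vertices have degree $(1\pm\delta)D$. Then it has a matching covering all but an $\eta$ proportion of its vertices.
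\end{theorem}

We also need two forms of the Lov\'asz Local Lemma \cite[Chapter 5]{AS}.

\begin{lemma}\label{lem:LLL}
Consider finitely many independent random variables.
\begin{enumerate}
\item[(a)] Suppose that we are given \emph{counters}. Each counter $Z$ is a sum of independent functions of the variables, with values in $[0,b_Z]$, and shares variables with $\exp(O(\log^2n))$ other counters. For large $n$, some outcome satisfies $|Z-\E Z|\le\frac12\E Z+b_Z\log^3n$ for all $Z$.
\item[(b)] Suppose that each bad event $B$ is determined by a set $V_B$ of variables, and that $\sum_{B:\,v\in V_B}2^{|V_B|}\P(B)\le\frac12$ for every variable $v$. Then some outcome avoids all bad events.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), each inequality fails with probability $\exp(-\Omega(\log^3n))$ by Chernoff's bound, so the symmetric Local Lemma applies. In (b), use the general Local Lemma with weights $2^{|V_B|}\P(B)$.
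\end{proof}

\section{Parity obstructions}\label{sec:parity}

\subsection{The lower bound}

Let $n\ge2$. In an embedding of $X$, a line bounds at most one face. Define the \emph{loss} $L$ of a $2$-cell embedding, or of one of our face systems, as the number of lines that are not faces plus $\sum(|f|-4)$, where the sum is over the non-triangular faces $f$. If there are $F$ faces, then $2n3^n=4F-n3^{n-1}+L$. Therefore
\begin{equation}\label{eq:euler}
|V(X)|-|E(X)|+F=-\tfrac14\bigl((5n-12)3^{n-1}+L\bigr).
\end{equation}

\begin{lemma}\label{lem:lower}
Every $2$-cell embedding of $X$ has loss at least $n$.
\end{lemma}

\begin{proof}
Suppose that all $3^{n-1}$ lines of direction $i$ are faces. They use an odd number of edges of direction $i$, while all faces together use each edge twice. So some non-triangular face uses direction $i$ an odd number of times. A non-triangular face that does this for $q\ge1$ directions has length at least $q+4$. Indeed, its length is odd if $q=1$, and is at least $3q$ if $q\ge2$. Thus every direction contributes at least $1$ to the loss.
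\end{proof}

With \eqref{eq:euler}, this proves the lower bounds in Theorem~\ref{thm:main}.

\subsection{Choosing the exceptions}

Let $j\ne k$, and let $\phi$ be an integer function of the coordinates $x_j,x_k$. For an edge or arc $xy$, put $I_{j,\phi}(xy)=\pm(\phi(x)+\phi(y))$, with the minus sign exactly when the direction is $j$. Extend $I_{j,\phi}$ linearly. A vector is \emph{admissible} if
\begin{itemize}
\item the sum of its entries is divisible by $4$;
\item every $I_{j,\phi}$ is divisible by $4$ on it;
\item $I_{j,\phi}$ is divisible by $8$ on it whenever $\phi$ depends on $x_j$ only.
\end{itemize}
These conditions ignore orientations. Every square is admissible: $I_{j,\phi}$ vanishes on it if it uses direction $j$, and otherwise equals twice the sum of $\phi$ over its vertices.

A \emph{hexagon} in a plane is the directed cycle with coordinates $10,20,21,01,02,12$. It contains one edge of each of the six lines of the plane. Let $\one$ be the vector that counts every edge of $X$ once.

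\begin{lemma}\label{lem:defects}
For large $n$ there is a set $\mathcal D$ as follows, such that every ball of radius $n/100$ meets $O(1)$ of its members.
\begin{enumerate}
\item[(a)] If $n$ is even, $\mathcal D$ consists of $n/2$ hexagons, whose pairs of directions partition the coordinates, and $\one-\sum\mathcal D$ is admissible.
\item[(b)] If $n$ is odd, $\mathcal D$ consists of $n+2$ distinct lines, an odd number in each direction, and $\one+\sum\mathcal D$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check functions $\phi$ that are indicators of flats of codimension $r\in\{1,2\}$. For these, $I_{j,\phi}(\one)=2(n-2)3^{n-r}$.

(a) Choose the planes of all but three hexagons uniformly at random. With high probability their mutual distances exceed $n/10$. For each $j$, the coordinate $x_j$ is constant on $n/2-1$ of the hexagons. Let $n_c$ be the number of these with $x_j=c$. At least two of the three reserved hexagons are among them, and we choose their $j$th coordinates so that $n_0,n_1,n_2$ have equal parity. Then $n_c\equiv n/2-1\pmod2$.

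On a hexagon that uses direction $j$ we have $I_{j,\phi}=0$. For $r=1$, the other hexagons contribute $12n_c\equiv2(n-2)3^{n-1}\pmod8$. For $r=2$, each of them meets the flat in $0$, $2$ or $6$ vertices, so all terms are divisible by $4$. Finally, $4$ divides $n3^n-3n$.

(b) Take a set of $n+2$ \emph{positions}. We will partition it into sets $O_1,\dots,O_n$, one of size $3$ and the others of size $1$. We will also find a binary linear code on the positions, with all weights divisible by $4$, such that the complement of each $O_j$ is a union of two words $a_j\cup b_j$. Write $w_{j,0},w_{j,1},w_{j,2}$ for $a_j,b_j,a_j+b_j$. A position outside $O_j$ is omitted by exactly one of these words. (Such an identification of $\Z_3$ with the nonzero vectors of $\mathbb F_2^2$ is also used in \cite{BJ}.) So for a position $\alpha\in O_i$, the set
\[
D_\alpha=\{x:\ \alpha\notin w_{j,x_j}\text{ for every }j\}
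\]
is a line of direction $i$. Let $\mathcal D$ consist of these lines.

We first check admissibility. For the flat $x_j=c$, the line $D_\alpha$ contributes $-2$ or $6$ if $\alpha\notin w_{j,c}$, and $0$ otherwise. Modulo $8$ the total is $-2(n+2)$, which cancels $2(n-2)3^{n-1}$. For the flat $x_j=c$, $x_k=c'$, the line contributes $2$ modulo $4$ if $\alpha\notin w_{j,c}\cup w_{k,c'}$, and $0$ otherwise. The union of two words has even size, so the number of such $\alpha$ is odd. This cancels $2(n-2)3^{n-2}$ modulo $4$. Finally, $4$ divides $n3^n+3(n+2)$.

To construct the code, choose $\ell\in\{1,19,21,23\}$ with $\ell\equiv-(n+2)\pmod8$. Divide the positions into a \emph{core} of size $\ell$ and $q$ pairs. Then $q$ is odd and $4$ divides $q+\ell$. If $\ell=1$, put the zero code on the core. Otherwise use the words of the extended Golay code that avoid a fixed set $S$ of $24-\ell$ points. If $\ell=19$, call the three core positions of the octad containing $S$ \emph{exceptional}.

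For every other core position $\alpha$, the core minus $\alpha$ is a union of two words. This is clear for $\ell=1$. For $\ell=21,23$, the set $S\cup\{\alpha\}$ is the intersection of two octads, and we take their complements. For $\ell=19$, it is a $6$-set contained in no octad. The group $M_{24}$ is transitive on such sets, so we may take it to be the top row of the Miracle Octad Generator \cite[Chapters 10, 11]{CS}. A hexacode word of weight $6$ and its multiple by $\omega$ then give two Golay words whose union is the other three rows.

Add two kinds of generators to the code: all unions of an even number of pairs, and one word consisting of the core and one position from each pair. The generators are mutually orthogonal and have weights divisible by $4$, so all weights are divisible by $4$. Let the set $O_j$ of size $3$ be the exceptional positions if $\ell=19$, and a core position together with a pair otherwise.

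Any union of at least two pairs is a union of two words. This gives $a_j,b_j$ whenever $O_j$ meets the core; for the exceptional positions we use the complement of the octad. Now let $O_j=\{\alpha\}$, where $\alpha$ is paired with $\alpha'$. Choose $a_j$ at random among the words consisting of the core, $\alpha'$, and one position from each other pair. Obtain $b_j$ by adding these $q-1$ other pairs to $a_j$.

Each of these random directions separates two given lines with non-core positions, other than the lines of that direction, with probability at least $1/2$. So with high probability the mutual distances of these lines exceed $n/10$. It remains to see that the three parallel lines are distinct. If $\ell\ne19$, any of the random directions separates them. If $\ell=19$, take $j$ with $O_j$ a single core position. The words $a_j,b_j$ meet the octad evenly and cover the three exceptional positions, so $x_j$ separates the three lines.
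\end{proof}

\section{Switches and boards}\label{sec:boards}

In this section all lines are oriented, and we add new coordinates whenever convenient. Each new piece of a construction uses only lines that have a new direction or a nonzero new coordinate, so we may orient these lines as needed. A family of squares is \emph{clean} if no line contains two of its arcs.

\subsection{Switches}

Let $i\ne j$ be lines through $x$ such that the arc $wx$ of $i$ and the arc $xy$ of $j$ are available and unused. A \emph{wire} from $i$ to $j$ consists of the squares
\[
(w,\ x,\ x+c,\ w+c)\qquad\text{and}\qquad(x+2c,\ x,\ y,\ y+2c),
\]
where $c$ is the unit vector of a new coordinate. At $x$ it creates the arrows $i\to c\to j$. Each of its other arrows has a station that meets no further arrow. Below, every line carries at most one arc outside wires, and wires are attached to such a line only at the ends of that arc. Hence the other arrows of wires form paths of length at most two, which do not interact with the rest of the construction.

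A \emph{$(u,v)$-switch} is a set of arcs with two decompositions into squares, with the following properties. In both decompositions the arrows at every vertex form paths. These paths join the same stations in both, except that two paths at $u$ exchange their last stations, and so do two further paths at $v$. We allow $u=v$.

\begin{lemma}\label{lem:switch}
For any vertices $u,v$ there is a $(u,v)$-switch on new lines.
\end{lemma}

\begin{proof}
Suppose first that $uv$ is an edge, of direction $0$. Take new directions $a_i,b_j,c_{ij}$, where $i,j\in\{1,2\}$, and consider a copy of $Q_9$ spanned by $uv$ and these directions. Orient the directions $0$ and $c_{ij}$ away from the colour class of $u$, and the other directions towards it. Let $\Gamma_{ij}$ be the cube at $u$ with directions $0,a_i,b_j,c_{ij}$. Let $S_i$ and $T_j$ be the squares on $uv$ with second directions $a_i$ and $b_j$. Denote the states of $\Gamma_{ij}$ by $A_{ij}\ni S_i$ and $B_{ij}\ni T_j$. Then
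\begin{gather*}
(A_{11}-S_1)\cup(A_{22}-S_2)\cup(B_{12}-T_2)\cup(B_{21}-T_1),\\
(B_{11}-T_1)\cup(B_{22}-T_2)\cup(A_{12}-S_1)\cup(A_{21}-S_2)
\end{gather*}
are two decompositions of $\bigcup\Gamma_{ij}$ with the arc $uv$ removed. Their arrows at $u$ are
\[
b_1\to c_{11},\ b_2\to c_{22},\ a_1\to c_{12},\ a_2\to c_{21}
\quad\text{and}\quad
a_1\to c_{11},\ a_2\to c_{22},\ b_2\to c_{12},\ b_1\to c_{21}.
\]
These differ by a $4$-cycle, and the same holds at $v$. At any other vertex of some $S_i$ or $T_j$ they differ by a $3$-cycle, and at the remaining vertices by a transposition. So at a vertex lying in $t$ of the four cubes, the difference is a product of $t$ transpositions. The only exceptions are $u$ and $v$, where $t=4$ and it is a product of three.

For each $\Gamma_{ij}$, take four new coordinates and consider $\Gamma_{ij}\times\{0,1\}^4$. Add the $15$ other translates of $\Gamma_{ij}$ in it, and a cube in the four new directions through each vertex of $\Gamma_{ij}$. These $31$ cubes share no line. They cover each vertex of $\Gamma_{ij}$ once and each of their other vertices twice. Let all added cubes change state when we pass from the first decomposition to the second.

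Wiring the ends of two paths to the two arrows of an added cube composes the difference with the transposition of those paths. At a vertex of $\bigcup\Gamma_{ij}$ we have $t$ added cubes, and we use them to cancel the difference. At each other vertex of an added cube, we wire its two cubes in series. One transposition remains at $u$ and one at $v$, as required.

In general, take such a switch for each edge of a walk of positive length from $u$ to $v$. Change them simultaneously, and wire consecutive switches in series at the intermediate vertices.
\end{proof}

\subsection{Boards}

A \emph{board} in $K_3^s$ consists of an orientation of all lines and an arc-disjoint family of squares on available arcs. Some squares are declared \emph{free}, and their vertices are \emph{active}. The arcs of the other squares have several specified decompositions into squares, called \emph{settings}. We require the following.
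\begin{enumerate}
\item[(B1)] Every clean family of squares in $K_3^{50}$ occurs among the free squares, up to translation and permutation of coordinates. Every active vertex is on at least four free squares. Some available arc is uncovered.
\item[(B2)] In each setting, the arrows of non-free squares partition the stations at every vertex into paths, possibly trivial. At an active vertex some of these paths are \emph{lanes}. They join a fixed set of \emph{entries} to a fixed set of \emph{exits}. The arrow of each free square goes from an exit to an entry. Two further entries and two further exits, called \emph{outer}, meet no such arrow. All other paths, called \emph{idle}, join the same stations in every setting.
\item[(B3)] Number the entries and exits at each active vertex, so that bijections between them have signs. Every choice of bijections at the active vertices whose signs have product $+1$ is realized by the lanes of some setting.
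\item[(B4)] There is a cube, the \emph{twist}, one state of which belongs to every setting. At one vertex its two arrows lie on different lanes. At each of its other vertices they lie on a common path.
\end{enumerate}
Reversing all arcs of a board gives a board.

\begin{lemma}\label{lem:board}
There is a board in $K_3^s$ for every sufficiently large $s$.
\end{lemma}

\begin{proof}
Take copies of all clean families in $K_3^{50}$, on disjoint sets of coordinates. Add four pairs of new coordinates. For each vertex $w$ of these copies, decompose $w+\{0,1\}^8$ into squares parallel to the four pairs. All these squares are free. They form a clean family, and each active vertex is on at least four of them.

At an active vertex, let the exits be the tails of the arrows of free squares, and let the entries be their heads. Add two new lines as outer entries and two as outer exits. Each lane will run from an entry to the exit with the same number, through a series of pieces joined by wires.

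Fix an active vertex $x_0$. At each active vertex $x$, choose a sequence of transpositions of the lanes such that every permutation is the product of a subsequence. For each term take an $(x,x_0)$-switch, and insert its two paths at $x$ into the corresponding lanes. Insert its two paths at $x_0$ into the first two lanes of $x_0$, before the pieces that belong to the sequence of $x_0$.

Given bijections as in (B3), change the switches of the appropriate subsequences. Their total number is even, so their additional effects at $x_0$ cancel. This proves (B2) and (B3).

For (B4), take a cube through $x_0$ in new directions. Insert its arrows at $x_0$ at the start of the first two lanes. At each of its other vertices, wire the head of one arrow to the tail of the other. Finally, add any positive number of unused coordinates and orient the remaining lines arbitrarily.
\end{proof}

\section{The random template}\label{sec:template}

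Fix $s\ge50$ and boards in dimensions $s$ and $s+1$. An \emph{image} of one of them is obtained by a translation, a permutation of coordinates, and possibly reversal. Choose a small constant $\varepsilon>0$, then large primes $m<m'$, and then let $n$ be large. The constants in $O(\varepsilon)$ and $O(\varepsilon n)$ are absolute.

Since $ms$ and $m'(s+1)$ are coprime, we can divide the coordinates into intervals, called \emph{blocks}, of these two lengths, with fewer than $ms$ of the second length. Divide each block into $m$ \emph{parts} of size $s$ or $m'$ parts of size $s+1$. A flat spanned by a block is a \emph{fibre}, and a flat spanned by a part is a \emph{cell}. Every line lies in exactly one cell and one fibre.

\subsection{Filling a fibre}

We define a random \emph{filling} of a fibre. Put a uniformly random image of the board in each cell, and \emph{mark} it with probability $\varepsilon$, all independently. A \emph{node} is a board together with one of its active vertices. Give each node and each idle path an independent uniform \emph{level} in $\{1,\dots,\Lambda\}$, where $\Lambda=\lceil8/\varepsilon\rceil$.

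Consider the available arcs not covered by boards. Each end of such an arc belongs to an idle path, or to an outer entry or exit of a node, and so has a level. Call a square on these arcs \emph{rising} if its directions lie in different parts and each of its four arrows raises the level by exactly one. Add a uniformly random largest family of arc-disjoint rising squares. We call them \emph{fillers}. The levels prevent fillers from closing up around a vertex, that is, from forming blossoms in the sense of \cite{RT,JM}.

A node is an \emph{anchor} if the arrows starting from one of its outer exits come to an end before reaching another node. A node is \emph{designated} if it is an anchor or its board is marked.

\begin{lemma}\label{lem:filling}
For each edge, the probability that its available arc is uncovered is at most $\varepsilon$. The expected number of designated nodes in a cell is $O(\varepsilon)$.
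\end{lemma}

\begin{proof}
Suppose that the block has $m$ parts; the other case is the same. Among the arcs left by the boards, discard those whose head has level $\Lambda$ or whose tail has level $1$. Their expected proportion is at most $\varepsilon/4$. The rising squares form a $4$-uniform hypergraph on the remaining arcs, with codegrees at most $1$ and degrees $O(m)$.

Condition on the board and the levels in the cell of one such arc. Its degree is a sum of $m-1$ independent bounded variables, one for each other part. The other three arcs of a candidate square lie in three different cells. Each is available and not covered by its board with the same probability $p>0$. The four levels then agree with probability $\Lambda^{-2}((\Lambda-1)/\Lambda^2)^2$. So the expected degree is $c(m-1)$, where $c>0$ depends neither on the arc nor on $m$. By the inequalities of Chebyshev and Markov, Theorem~\ref{thm:pippenger} applies with $\eta=\varepsilon/4$, with probability tending to $1$ as $m\to\infty$.

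Thus the expected proportion of uncovered arcs is at most $\varepsilon$. The distribution of the filling is invariant under an edge-transitive group, which proves the first claim. Each uncovered arc accounts for at most one anchor, so the second claim follows by symmetry.
\end{proof}

The distribution of a filling is also invariant under reversal, in which level $i$ becomes $\Lambda+1-i$.

\subsection{Assembling the fibres}

Let $M=\lceil\log^2n\rceil$. The \emph{helpers} of a block are the $M$ coordinates that follow it cyclically. A \emph{slab} is a flat spanned by a block and its helpers. The fibres of that block in the slab are indexed by $y\in\Z_3^M$.

Independently for each slab, do the following. Choose $z\in\Z_3^M$ uniformly. For each set $J$ of at least three helpers, the indices $y$ such that $y-z$ has support $J$ form a binary hypercube. Split it into copies of $Q_3$ parallel to a uniformly random $3$-subset of $J$. The resulting sets of eight fibres are \emph{tiles}. For each tile choose an independent filling. Use it in the four fibres of one colour class, and use its reverse in the other four. The $O(M^2)$ remaining fibres of the slab are \emph{empty}: their lines are not yet oriented. The resulting structure is the \emph{template}.

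We need two ways of saying that a family is nowhere concentrated. A multiset of cells is \emph{$\lambda$-sparse} if
\begin{itemize}
\item every vertex lies in at most $\lambda$ members, and
\item for every cell $C$, at most $\lambda$ members have the form $C+u$, where $u$ is zero or is supported in a single part.
\end{itemize}
A square $S$ has its directions in one or two parts. Let $\C(S)$ be the set of cells of these parts in the flat through $S$ that the parts span. A list of squares is $\lambda$-sparse if the multiset union of the sets $\C(S)$ is.

A \emph{column} is a flat spanned by the first $M$ coordinates. A multiset of vertices is \emph{thin} if every column contains $n^{O(1)}$ members and, for some $R=R(n)\to\infty$, every ball of radius $R$ contains $(\log n)^{O(1)}$ members. A list of subgraphs is thin if the multiset of their vertices is. Replacing each member by boundedly many vertices at bounded distance preserves thinness. In particular, a thin list of squares is $(\log n)^{O(1)}$-sparse.

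Let $\O$ be a set of cells. Let $P_1,\dots,P_t$ be distinct parts of size $s$, in whose coordinates all vertices of all cells of $\O$ agree, and let $U$ be the subgroup they span. The \emph{shadow} of $\O$ consists of the cells $C+u$, for $C\in\O$ and $0\ne u\in U$, together with the cells of the parts $P_i$ contained in the sets $C+U$. After numbering the coordinates of each part, the shadows for different choices of $P_1,\dots,P_t$ are naturally identified.

A \emph{request} consists of $\O$, a number $t\le3$, and a prescribed image of the board for each cell of the shadow. Parts $P_1,\dots,P_t$ \emph{fulfil} it if the template has these boards in their shadow. In every request, the size of $\O$ and the diameter of its union are bounded by an absolute constant.

\begin{lemma}\label{lem:template}
There are an absolute constant $\gamma>0$ and a template with the following properties.
\begin{enumerate}
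\item[(T1)] The list of empty fibres is thin.
\item[(T2)] The uncovered available arcs of each tile have a certificate, and these certificates together are $O(\varepsilon n)$-sparse.
\item[(T3)] The cells of the designated nodes form an $O(\varepsilon n)$-sparse multiset.
\item[(T4)] For each edge $xy$ there are at least $\sqrt n$ unit vectors $c$ such that each edge of the path $x,\,x+c,\,y+c,\,y$ joins two active vertices of a marked board.
\item[(T5)] Every request with $t=1$ is fulfilled by at least $\gamma n$ parts.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:LLL}(a), with one variable for each slab. Every counter below depends only on the slabs that meet a column or a ball of radius $\log\log n$, so the dependency condition holds.

A fibre is empty with probability $O(M^23^{-M})$, and the empty fibres of a slab have $(\log n)^{O(1)}$ vertices. Counting these vertices in each column and in each ball of radius $\log\log n$ gives (T1).

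For (T2), fix one of the three directions of a tile. Each uncovered arc of its filling has eight copies, with alternating orientations. Cover them by four squares that use the fixed direction. The uncovered arcs of a filling have equal in- and out-degrees at every vertex. So the additional arcs of these squares add up to vectors of type (b) in Lemma~\ref{lem:digons}, one for each uncovered arc of the filling. This gives a certificate with $O(1)$ squares for each such arc. They lie in the flat spanned by the arc and the three directions of the tile.

A block with $d$ coordinates produces in expectation at most $\varepsilon d\,3^n$ pairs consisting of a tile and an uncovered arc. A given part of the block is involved in a proportion $O(1/d)$ of them. A given part meeting its helpers is involved in a proportion $O(1/M)$. The blocks whose helpers meet a given part have $O(M)$ coordinates in total. By translation invariance, each cell is therefore counted $O(\varepsilon)$ times in expectation. Each count in the definition of sparsity has expectation $O(\varepsilon n)$, and a slab contributes $(\log n)^{O(1)}$ to it. This proves (T2). Property (T3) follows in the same way from Lemma~\ref{lem:filling}.

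For (T5), discard the parts that meet the blocks of the cells of $\O$ or their helpers, and those in which the vertices of $\O$ disagree. At least $n/(2s)$ parts of size $s$ remain. Two given fibres lie in the same tile with probability at most $3/M$. So for a remaining part, with probability $1-o(1)$ the distinct fibres containing cells of the shadow belong to distinct tiles. Given this, the boards in the shadow are independent and uniform. The request is then fulfilled with at least an absolute positive probability. Remaining parts in different blocks depend on disjoint sets of slabs. We use one counter for each $q\le m$, counting the successes among the $q$th parts of the blocks. This proves (T5). The same argument proves (T4), with success probability $\Omega(\varepsilon^3)$.
\end{proof}

Fix such a template.

\begin{lemma}\label{lem:placement}
There is an absolute constant $\delta>0$ such that the following holds for $\log^2n\le\lambda\le\delta n$. Suppose that the sets $\O$ of a list of requests form a $\lambda$-sparse multiset, and that a $\lambda$-sparse set of cells is forbidden. Then all requests can be fulfilled so that their shadows are pairwise disjoint sets of cells, contain no forbidden cell, and together are $O(\lambda)$-sparse.
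\end{lemma}

\begin{proof}
Independently for each request, choose its parts one at a time, uniformly among those that give the prescribed boards. At each step (T5) applies to $\O$ together with the shadow already chosen. Hence any $d$ given parts are chosen with probability $O(n^{-d})$.

In a $\lambda$-sparse multiset, $O(\lambda n^{d-1})$ members are translates of a given cell by vectors supported in $d$ parts. Also, $O(\lambda n^{d-1})$ members contain a vertex that differs from a given vertex in at most $d-1$ parts. So for a fixed cell $C$ and $1\le d\le3$, there are $O(\lambda n^{d-1})$ requests that need $d$ particular parts in order to have $C$ in their shadow. The expected number of shadows containing $C$ is thus $O(\lambda/n)$. The same count shows that a given shadow contains a forbidden cell with probability $O(\lambda/n)$.

Apply Lemma~\ref{lem:LLL}(b), with one variable for each request. The first bad events are that a shadow contains a forbidden cell, and that two shadows share a cell. At each variable their total weight is $O(\lambda/n)$.

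Each count in the definition of sparsity is affected by at most $\mu=O(\lambda)$ shadows in expectation. Each shadow affects $O(n)$ counts, by $O(1)$ each. Take $\mu\ge\lambda$ and $N=\lceil20\mu\rceil$. For each count and each set of $N$ requests, declare it bad that they all affect this count. At each variable these events have total weight $O(n)\,2^N\mu^{N-1}/(N-1)!=o(1)$. The lemma follows.
\end{proof}

\section{Covering the remaining arcs}\label{sec:cover}

We now insert the set $\mathcal D$ of Lemma~\ref{lem:defects}. If $n$ is odd, its lines become bare. If $n$ is even, its hexagons become faces. For each hexagon, we orient the six lines of its plane along it. In each of its two directions we also choose two lines adjacent to the plane, and orient them the opposite way. To make room, we first empty every tile containing one of the lines just mentioned.

The empty fibres are still thin, so each edge retains a path as in (T4). In each application of Lemma~\ref{lem:placement} we forbid the cells of empty fibres.

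A \emph{hole} is an available arc that is in no face so far. Our aim is to orient the remaining lines and to cover the holes by squares.

\subsection{A sparse certificate}

\begin{lemma}\label{lem:pairing}
Suppose that a thin multiset of vertices is divided into $n^{O(1)}$ classes of even size. Then each class can be split into pairs, and each pair joined by a walk, so that the list of walks is thin.
\end{lemma}

\begin{proof}
We may assume $R\le\log\log n$. Order the columns so that consecutive ones are adjacent. Sort each class by columns and pair consecutive members. Whenever a pair has to pass from one column to the next, choose a uniformly random edge between these columns. Each column receives $n^{O(1)}$ ends of such edges. A ball of radius $R$ receives $o(1)$ in expectation. By Lemma~\ref{lem:LLL}(a) we can make these ends thin.

It remains to join a thin family of pairs, each within a column. For each pair choose a uniformly random vertex of the column. Walk to it from both members, correcting the first $M$ coordinates in order. After $t$ steps, a member $x$ has moved to $x+\xi$, where $\xi$ is uniform on the first $t$ coordinates. So the expected number of visits to a ball of radius $R$ is at most $M+1$ times the largest number of members in such a ball. A pair makes at most $2M+2$ visits. Lemma~\ref{lem:LLL}(a) completes the proof.
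\end{proof}

\begin{lemma}\label{lem:certificate}
The remaining lines can be oriented so that the set of holes has an $O(\varepsilon n)$-sparse certificate.
\end{lemma}

\begin{proof}
By (T2), it suffices to find a thin certificate for the set $h_0$ of holes in empty fibres. Whatever the orientations, $h_0$ is admissible, by Lemma~\ref{lem:defects} and (T2). We reduce it to zero in four steps. Each step uses a thin list of squares and leaves an admissible vector that is a thin signed sum of bounded pieces.

Two pieces have the same \emph{type} if they use the same directions and differ by a translation in the other coordinates. We apply Lemma~\ref{lem:pairing} to one vertex of each piece, with the types as classes. A walk then carries a piece to its partner through adjacent translates; steps in the directions of the piece are ignored.

{\sc Step 1.} We use the following fact. Consider a vector on a flat, with equal in- and out-degrees and with total displacement zero in each direction. Since the flat is a product of circles, this vector is null-homologous when all $4$-cycles are filled in. It is therefore congruent, within the flat, to a combination of digons.

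For each hexagon, the fact applies to the holes on its ten lines. The holes on a bare line are digons. In each direction, the tiles contain an even number of lines, and an odd number of lines were used for $\mathcal D$. So the number of unoriented lines in each direction is even. Pair them by Lemma~\ref{lem:pairing}, and orient partners oppositely. The difference of two adjacent translates of a directed triangle is congruent to a combination of digons. Telescoping along the walks, we find that $h_0$ is congruent to a thin signed sum $Y$ of digons.

Regard $Y$ as a vector on edges. Admissibility says that its entries have even sum. It also says that the boundary of $Y$ modulo $2$ vanishes after projection to any two coordinates.

{\sc Step 2.} There are three types of digons in direction $j$. Projecting the boundary to the coordinate $j$ shows that their numbers in $Y$ have the same parity. This parity is odd for an even number of directions. Pair these directions, and for each pair add the digons of a plane, using Lemma~\ref{lem:digons}(d). Here and below, such additions are made at mutually distant places; there are only $O(n^2)$ of them, so thinness is preserved.

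Every type now occurs an even number of times. Pair the digons by Lemma~\ref{lem:pairing}. Modulo $2$, each pair is the sum of the couples along its walk. So we obtain a thin sum of couples and of doubled digons with signs.

{\sc Step 3.} By Lemma~\ref{lem:digons}(a),(c), the two couples of a $4$-cycle are congruent. We therefore give each couple the type of its $4$-cycle. For directions $j,k$ there are nine types. Record the parities of their numbers in a $3\times3$ matrix.

Only these couples contribute to the boundary modulo $2$ after projection to the coordinates $j,k$. Hence every $2\times2$ submatrix has even sum, and the matrix is a sum of all-one rows and columns. A row or column corresponds to the three $4$-cycles between two adjacent parallel lines. Their three couples of rungs sum to twice the three rungs. By adding these couples and subtracting the doubled rungs, we make every type occur an even number of times.

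Pair the couples by Lemma~\ref{lem:pairing}. By Lemma~\ref{lem:digons}(b),(c), each pair cancels along its walk. What remains is $2Y'$, where $Y'$ is a thin signed sum of digons.

{\sc Step 4.} The admissibility condition modulo $8$ says that the boundary of $Y'$ modulo $2$ vanishes after projection to any one coordinate. So the three types in each direction have equal parity. By Lemma~\ref{lem:digons}(e), we may make these parities even. Pair the doubled digons by Lemma~\ref{lem:pairing}. By Lemma~\ref{lem:digons}(c), each pair cancels along its walk.
\end{proof}

\subsection{Bridges}

Each request below asks for a clean family of free squares in its shadow, and involves at most $50$ coordinates. By (B1), we can prescribe boards that contain these squares. A direction is \emph{private} if it has no other use in the request. A \emph{petal} of an arc is a free square containing it, whose second direction is private and lies in the same part.

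At each vertex $x$, list the designated nodes. For every two consecutive nodes, make a request with $t=1$, where $\O$ consists of their two cells. Choose arcs $w_1x,w_2x$ on free squares of the first node, and $w_3x,w_4x$ on free squares of the second. By (B1), no arc needs to be chosen twice. Let $c_1,\dots,c_4$ be unit vectors of the new part, and consider the \emph{bridging squares}
\[
(w_i,\ x,\ x+c_i,\ w_i+c_i),\qquad 1\le i\le4.
\]
Prescribe a petal for each of their twelve arcs in the shadow. By (T3) and Lemma~\ref{lem:placement}, all these requests can be fulfilled, with the cells of designated nodes forbidden. Delete every free square that shares an arc with a bridging square, and make the bridging squares faces.

The cell of the new part through $x$ has a node at $x$, which we call a \emph{relay}. Each of the two designated nodes sends two arrows from its exits to entries of the relay. We call such a pair of arrows a \emph{bridge}. The designated nodes and the relays are the \emph{network nodes}.

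Add the deleted squares to the certificate of Lemma~\ref{lem:certificate}, and subtract the bridging squares. This gives an $O(\varepsilon n)$-sparse certificate for the new set $h$ of holes.

\subsection{Removing the signs}

\begin{lemma}\label{lem:cover}
After deleting some further free squares, their arcs together with the holes can be partitioned into squares, each containing at most one arc of $h$.
\end{lemma}

\begin{proof}
We transform the certificate until all its negative terms are distinct free squares. The following operation removes a negative square $N$, with directions $i,j$. Extend $N$ to a cube along private directions $i'$ and $j'$, in the parts of $i$ and $j$ respectively, so that the state not containing $N$ pairs $i$ with $i'$ and $j$ with $j'$. If the eight squares of this state are free, then
\[
-N=(\text{the other seven squares of the state of }N)-(\text{eight free squares}).
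\]
We say that these free squares \emph{pay for} $N$.

\emph{Splitting.} For each term $\pm S$ of the certificate, make a request with $\O=\C(S)$ and $t=2$. Extend $S$ to a cube along one direction from each new part. Let its states be $A\ni S$ and $B$, and replace $S$ by $\sum B-\sum(A-S)$. Call the arcs of $S$ \emph{old}. Four squares of $B$ contain one old arc each, and all other arcs of the cube lie in the shadow.

For each resulting negative square without an old arc, prescribe free squares that pay for it. For each negative square with an old arc, prescribe petals for its other three arcs. The negative squares belong to a single state, and all added directions are private. So the prescribed squares form a clean family in the shadow.

Apply Lemma~\ref{lem:placement}, forbidding all cells of all sets $\C(S)$. These include every cell containing a hole, and every cell from which a free square has been deleted.

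\emph{Elimination.} For each old arc $e$, the number of positive squares containing it exceeds the number of negative ones by $h(e)\ge0$. Pair each negative square $S^-$ containing $e$ with its own positive square $S^+$ containing $e$. They come from different requests, whose shadows are disjoint, so their second directions lie in different parts.

Make a request with $\O=\C(S^+)\cup\C(S^-)$ and $t=3$. Let $S^0$ be a square containing $e$ whose second direction is in the first new part. Using one direction from each of the other two new parts, take a cube with states $A_1\ni S^+$ and $B_1\ni S^0$, and a cube with states $A_2\ni S^0$ and $B_2\ni S^-$. These cubes meet in $S^0$. We have
\[
S^+-S^-=\sum(B_1-S^0)+\sum(B_2-S^-)-\sum(A_1-S^+)-\sum(A_2-S^0).
\]
No square on the right contains $e$, and the negative ones form a clean family. Their arcs lie in the new shadow, apart from the three arcs of $S^--e$, which lie in different squares.

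Prescribe free squares that pay for each of these negative squares. For a square containing an arc of $S^--e$, choose the paying cube to contain the petal of that arc. The petal is one of its eight free squares, and the other seven lie in the new shadow. Again the prescribed family is clean. The sets $\O$ together are $O(\varepsilon n)$-sparse. So we can apply Lemma~\ref{lem:placement} once more, forbidding also the shadows used for splitting.

We have now written $h$ as a sum of squares minus a sum of distinct free squares, none of which has yet been deleted. Delete these free squares. The positive squares partition their arcs together with $h$. Each positive square contains at most one old arc, and its other arcs lie in shadows, which contain no holes.
\end{proof}

We have obtained a face system of $X$. Its loss is $n$ if $n$ is even, and $n+2$ if $n$ is odd. It contains the bridging squares, the fillers, and all non-free squares of the boards. Every other square in it has at least three arcs that originally belonged to free squares, and so does every bridging square.

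\section{Minimum genus embeddings}\label{sec:final}

\subsection{Joining the rotations}

At each node we now choose a bijection from entries to exits. At first we ignore the sign condition in (B3), and regard each bijection as a set of lanes. Call a board \emph{odd} if the signs at its nodes have product $-1$.

\begin{lemma}\label{lem:join}
The bijections can be chosen so that there is a single cycle at every vertex and at most one board is odd.
\end{lemma}

\begin{proof}
Fix a vertex $x$. We first show that every cycle at $x$ passes through a node. An arrow that uses an arc of an original free square starts at an exit or ends at an entry. This applies to all arrows of squares other than fillers and non-free squares of boards. An arrow of a hexagon is followed by an arrow of a square from Lemma~\ref{lem:cover}. So a cycle avoiding all nodes would consist of idle paths and arrows of fillers. This is impossible, because the level would keep increasing.

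Next, process the nodes at $x$ outside the network, in order of increasing level. We give each an even bijection, and maintain the property that every cycle passes through an unprocessed node. Network nodes remain unprocessed throughout.

Let $\nu$ be the next node. From each of its exits, follow the arrows to the first entry of an unprocessed node. Since $\nu$ is not an anchor, its two outer exits lead to nodes of higher level. So at least two of these paths end at nodes other than $\nu$, and equally many paths arrive at $\nu$ from other unprocessed nodes. Concatenate all paths from $\nu$ to itself after one arriving path. Then match the arriving paths with the departing ones. There are at least two of each, so the resulting bijection can be made even. The property is maintained.

Now every cycle at $x$ passes through a network node. The network nodes at $x$ are connected by bridges. Hence, if there is more than one cycle, some network node has lanes on two different cycles. Transposing these lanes merges the cycles. Repeating this, we obtain a single cycle at every vertex.

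It remains to correct the signs. At a vertex, let $\beta$ map entries to exits along the lanes, and let $\alpha$ map each exit to the next entry. The cycles at this vertex correspond to those of $\alpha\beta$. For a bridge, let $\tau$ transpose its two exits and $\sigma$ its two entries. Then $\alpha\tau=\sigma\alpha$. Replacing $\beta$ by $\tau\beta\sigma$ therefore conjugates $\alpha\beta$, and changes the signs of exactly the two boards joined by the bridge.

Only boards with network nodes can be odd. The graph on these boards whose edges are the bridges is connected. Indeed, the boards with network nodes at any one vertex lie in one component, and (T4) shows that adjacent vertices give the same component. Working along a spanning tree, we make all boards but at most one even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the bijections of Lemma~\ref{lem:join}. If a board is odd, transpose the two lanes that pass through its twist. This splits one cycle into two, each containing one arrow of the twist. By (B3), all bijections are now realized by settings. We obtain a face system of loss $L\le n+2$ with a single cycle at every vertex, except possibly two cycles at one vertex.

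Put $\Phi=(5n-12)3^{n-1}+n$. By Lemmas~\ref{lem:rotation} and~\ref{lem:lower} and by \eqref{eq:euler},
\[
\frac{\Phi}{8}\le\g(X)-1\le\frac{\Phi+2}{8}+\frac12 .
\]
This interval has length less than $1$, so $\g(X)=1+\lceil\Phi/8\rceil$.

For the non-orientable genus, take the twist of the odd board, or of any board if none was odd. Replace its eight squares by the eight undirected $4$-cycles obtained by pairing directions of the same kind. At each of its vertices, the arrows $i\to j$ and $i'\to j'$ are replaced by connections $ii'$ and $jj'$. If the arrows were on the same cycle, this reverses a segment of that cycle. If they were on different cycles, it merges them. So the faces now form a closed surface, whose Euler characteristic is given by \eqref{eq:euler}.

Suppose that this surface is orientable. The old orientations of the faces are coherent around each vertex outside the twist. These vertices induce a connected graph, since $X$ is $2n$-connected. We may therefore assume that every face with a vertex outside the twist keeps its old orientation. This includes the triangular face on each edge of the twist. Then the eight new $4$-cycles would have to follow the available arcs, which they do not. So the surface is non-orientable, and
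\[
\frac{\Phi}{4}\le\ng(X)-2\le\frac{\Phi+2}{4}.
\]
Hence $\ng(X)=2+\lceil\Phi/4\rceil$.
\end{proof}

\subsection{General abelian groups}

We use the following case of the theorem of Jungerman and White \cite{JW}. If an abelian group $B$ has $r\equiv2\pmod4$ invariant factors, all larger than $3$, then $\g(B)=1+(r-2)|B|/4$. We also use $\g(Q_a)=1+(a-4)2^{a-3}$ for $a\ge2$ \cite{BH}.

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
A Cartesian product of graphs $G$ and $H$ is obtained from disjoint copies of its factors by $|G||H|$ identifications of vertices. So its genus is at most $|H|\g(G)+|G|\g(H)+|G||H|$. Write $A$ as the product of $\Z_2^a$, $\Z_3^t$, a group $B$ that is trivial or as above, and at most three cyclic groups. The upper bound follows from the two quoted results and Theorem~\ref{thm:main}.

For the lower bound, it suffices to consider an inclusion-minimal generating set. Suppose that it has $a'$ involutions, $t'$ elements of order $3$, and $b'$ other elements. By minimality, all triangles of the Cayley graph come from generators of order $3$. Euler's formula then shows that its genus is at least $(3a'+5t'+6b')|A|/24-O(|A|)$. We must prove that $3a'+5t'+6b'\ge3a+5t+6b$.

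The numbers $a'+b'$, $t'+b'$ and $b'$ are at least the ranks of $A/2A$, $A/3A$ and $6A$, respectively. Suppose that $b'\ge b$. At most one of $a,t$ is nonzero. We have $a'\ge a-(b'-b)$ and $t'\ge t-(b'-b)$, and the inequality follows. Suppose that $b'<b$. Then some invariant factor equals $6$, so all $b$ large factors are divisible by $6$. Hence $a'\ge a+(b-b')$ and $t'\ge t+(b-b')$, and the inequality follows again.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{AG} D.~Archdeacon and D.~A. Grable, The genus of a random graph, \emph{Discrete Math.} 142 (1995), 21--37.

\bibitem{BJ} D.~Barnes and S.~Jaffe, Cubes in the torus, arXiv:2608.16883.

\bibitem{BH} L.~W. Beineke and F.~Harary, The genus of the $n$-cube, \emph{Canad. J. Math.} 17 (1965), 494--496.

\bibitem{BS} M.~G. Brin and C.~C. Squier, On the genus of $Z_3\times Z_3\times Z_3$, \emph{European J. Combin.} 9 (1988), 431--443.

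\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{GT} J.~L. Gross and T.~W. Tucker, \emph{Topological Graph Theory}, Wiley, 1987.

\bibitem{JM} Y.~Jing and B.~Mohar, Efficient polynomial-time approximation scheme for the genus of dense graphs, arXiv:2011.08049.

\bibitem{JW} M.~Jungerman and A.~T. White, On the genus of finite abelian groups, \emph{European J. Combin.} 1 (1980), 243--251.

\bibitem{Ke14} P.~Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{Ke24} P.~Keevash, A short proof of the existence of designs, arXiv:2411.18291.

\bibitem{KP} M.~Kotrb\v c\'ik and T.~Pisanski, Genus of the cartesian product of triangles, \emph{Electron. J. Combin.} 22(4) (2015), \#P4.2.

\bibitem{MPSW} B.~Mohar, T.~Pisanski, M.~\v Skoviera, and A.~T. White, The cartesian product of three triangles can be embedded into a surface of genus 7, \emph{Discrete Math.} 56 (1985), 87--89.

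\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{PS} N.~Pippenger and J.~Spencer, Asymptotic behavior of the chromatic index for hypergraphs, \emph{J. Combin. Theory Ser. A} 51 (1989), 24--42.

\bibitem{RT} V.~R\"odl and R.~Thomas, On the genus of a random graph, \emph{Random Structures Algorithms} 6 (1995), 1--12.

\bibitem{Wh70} A.~T. White, The genus of repeated cartesian products of bipartite graphs, \emph{Trans. Amer. Math. Soc.} 151 (1970), 393--404.

\bibitem{Wh72} A.~T. White, On the genus of a group, \emph{Trans. Amer. Math. Soc.} 173 (1972), 203--214.

\end{thebibliography}

\end{document}
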